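\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,txfonts,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathscr A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathscr D}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\fx}{\mathfrak e}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\aveL}{\textit{\L}}
\newcommand{\Id}{\operatorname{Id}}
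\newcommand{\CZ}{\operatorname{CZ}}
\newcommand{\CZO}{\operatorname{CZO}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp almost diagonal and $T(1)$ theorems]
{Sharp almost diagonal and $T(1)$ theorems for\\ function spaces with operator-valued $A_p$ weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theory of Besov and Triebel--Lizorkin spaces with operator-valued Muckenhoupt weights, due to Hyt\"onen, Li, Yang and Yuan, rests on a sufficient condition for the boundedness of almost diagonal operators. We replace it by a necessary and sufficient one. For weights of class $A_r$, $1<r<\infty$, with doubling dimension below any given bound, we find the exact set of decay parameters, boundary included, for all $p\in(0,\infty)$, $q\in(0,\infty]$ and $s\in\R$. Unlike in the scalar and matrix-weighted theories, this set is in general not a product of half-lines.

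As an application, we determine the kernel smoothness $\gamma>|s|$ that makes all fully cancellative Calder\'on--Zygmund operators bounded. For Besov spaces with operator $A_p$ weights the condition is $\gamma\ge n/\max\{p,p'\}+((1-2/p)s)_+$. It is necessary in every infinite-dimensional $K$-convex space. In particular, Lipschitz kernels do not suffice for $p=2$ and $n\geq3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the theory of Besov and Triebel--Lizorkin spaces depends on one estimate for matrices indexed by the dyadic cubes $\D$ of $\R^n$. A scalar matrix $B=\{b_{QR}\}_{Q,R\in\D}$ is called \emph{$(D,E,F)$-almost diagonal} if
\begin{equation}\label{eq:AD}
 |b_{QR}|\lesssim\Big(1+\frac{\ell(R)}{\ell(Q)}\Big)^{-E}\Big(1+\frac{\ell(Q)}{\ell(R)}\Big)^{-F}
 \Big(1+\frac{|x_Q-x_R|}{\max\{\ell(Q),\ell(R)\}}\Big)^{-D},
\end{equation}
where $\ell(Q)$ is the side length and $x_Q$ the lower corner of $Q$. By the work of Frazier and Jawerth \cite{FJ}, such matrices are bounded on the unweighted sequence spaces $\dot a^s_{p,q}\in\{\dot b^s_{p,q},\dot f^s_{p,q}\}$ when
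\begin{equation}\label{eq:FJ}
 D>J,\qquad E>\frac n2+s,\qquad F>J-\frac n2-s.
\end{equation}
Here $J=n/\min\{1,p\}$ in the Besov case and $J=n/\min\{1,p,q\}$ in the Triebel--Lizorkin case. The first matrix-weighted versions \cite{Rou,FR04,FR21} needed more decay. Bu, Hyt\"onen, Yang and Yuan \cite{BHYY2} then proved that \eqref{eq:FJ} suffices for every matrix $A_p$ weight; see \cite{BCHYY,BFXYY} for recent work in finite dimensions.

Hyt\"onen, Li, Yang and Yuan \cite{HLYY} extended the real-variable theory to weights whose values are operators on an arbitrary Banach space. Their molecular, wavelet and $T(1)$ theorems are derived from the $\varphi$-transform and the boundedness of almost diagonal operators. For an $\A_r$ weight of doubling dimension $\beta$, they prove this boundedness \cite[Theorem 17.12]{HLYY} under the condition
\begin{equation}\label{eq:HLYY}
 D>J+\frac{\beta-n}{r},\qquad E>\frac n2+s,\qquad F>J-\frac n2-s+\frac{\beta-n}{r},
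\end{equation}
provided that $p\le r$ and, in the Triebel--Lizorkin case, that $q$ exceeds $r$ by less than the reverse H\"older gain of the weight. They also show that one inequality in their proof is optimal \cite[Proposition 17.15]{HLYY}. That does not produce an unbounded operator, so it remained undecided whether \eqref{eq:HLYY} is needed, or whether \eqref{eq:FJ} is already enough.

For $A_p$-weighted Besov spaces with $p>1$, the truth lies strictly between the two conditions. In this article we determine
\begin{enumerate}[\rm(i)]
\item\label{it:one} the exact set of triples $(D,E,F)$ that force boundedness;
\item\label{it:two} the exact smoothness of the kernel needed in the $T(1)$ theorem.
\end{enumerate}
After fixing the setting, we discuss these points in Sections \ref{ss:AD} and \ref{ss:CZ}.

\subsection{Weights and spaces}

We follow the conventions of \cite{HLYY}. Let $\fX$ be a Banach space and $r\in(1,\infty)$. A \emph{weight} is an almost everywhere invertible function $V:\R^n\to\mathscr L(\fX)$ such that $V(\cdot)\fx$ and $V(\cdot)^{-1}\fx$ are strongly measurable for each $\fx\in\fX$. Write $V^{-*}:=(V^{-1})^*$, and let $\aveL^r(Q)$ be the Bochner $L^r$ space of a cube $Q$ with normalised measure. Put
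\[
 \rho_Q(\fx):=\|V\fx\|_{\aveL^r(Q)},\qquad
 \rho_Q^*(\fx^*):=\sup_{\fx\ne0}\frac{|\pair{\fx}{\fx^*}|}{\rho_Q(\fx)}.
\]
We have $V\in\A_r$ if $V\fx$ is locally in $L^r$, $V^{-*}\fx^*$ is locally in $L^{r'}$, and
\[
 \|V^{-*}\fx^*\|_{\aveL^{r'}(Q)}\lesssim\rho_Q^*(\fx^*)
\]
uniformly over all cubes and vectors. The weight has \emph{doubling dimension} $\beta$ if
\[
 \rho_S(\fx)\lesssim\big(\ell(S)/\ell(Q)\big)^{(\beta-n)/r}\rho_Q(\fx)\qquad\text{for all cubes }Q\subset S.
\]
For $\beta\in(n,nr]$, let $\A_{r,\beta}$ consist of those $V\in\A_r$ that have a doubling dimension \emph{strictly less than} $\beta$. By \cite[Corollary 6.3]{HLYY}, $\A_{r,nr}=\A_r$.

Throughout, $p\in(0,\infty)$, $q\in(0,\infty]$ and $s\in\R$. Let $\D_j$ be the dyadic cubes of side length $2^{-j}$. The symbol $(L^p\ell^q)_A$ stands for $\ell^q(L^p)$ in the Besov case and for $L^p(\ell^q)$ in the Triebel--Lizorkin case. The space $\dot a^s_{p,q}(\rho)$ consists of the sequences $t=\{t_Q\}_{Q\in\D}$ in $\fX$ with finite quasi-norm
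\[
 \|t\|_{\dot a^s_{p,q}(\rho)}:=\Big\|\Big\{\sum_{Q\in\D_j}\ell(Q)^{-s-\frac n2}\rho_Q(t_Q)\one_Q\Big\}_{j\in\Z}\Big\|_{(L^p\ell^q)_A}.
\]
The function space $\dot A^s_{p,q}(\rho)\subset\mathscr S'_\infty(\R^n;\fX)$ is defined in the same way, with $2^{js}\rho_Q(\varphi_j*f(\cdot))$ in place of $\ell(Q)^{-s-n/2}\rho_Q(t_Q)$, for a Littlewood--Paley function $\varphi$. In the range of $p$ and $q$ attached to \eqref{eq:HLYY}, these spaces equal the pointwise-weighted spaces $\dot a^s_{p,q}(V)$ and $\dot A^s_{p,q}(V)$, in which $\rho_Q(\cdot)$ is replaced by $\|V(x)\cdot\|$; see \cite[Corollary 14.2 and Theorems 14.3 and 14.7]{HLYY}. So our results apply to both kinds of spaces.

We call $B$ \emph{bounded} if all series $(Bt)_Q=\sum_Rb_{QR}t_R$ converge unconditionally and $\|Bt\|\lesssim\|t\|$. In our counterexamples the norm estimate fails already for finitely supported $t$.

\subsection{Almost diagonal operators}\label{ss:AD}

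We start with the most natural special case.

\begin{theorem}\label{thm:Ap}
Let $p\in(1,\infty)$, and let $\fX$ be an infinite-dimensional $K$-convex space, for instance $\ell^2$. All $(D,E,F)$-almost diagonal operators are bounded on $\dot b^s_{p,q}(V)$ for all $V\in\A_p$ if and only if
\begin{equation}\label{eq:Ap}
\begin{gathered}
 D\ge n+\frac{n}{\max\{p,p'\}},\qquad E>\frac n2+s,\qquad F>\frac n2-s,\\
 D+\Big(\frac p2-1\Big)_+\Big(E-\frac n2-s\Big)+\Big(\frac{p'}2-1\Big)_+\Big(F-\frac n2+s\Big)\ge\frac{3n}2.
\end{gathered}
\end{equation}
These conditions are sufficient in every Banach space.
\end{theorem}

For the whole class $\A_p$, condition \eqref{eq:HLYY} asks for $D\ge n+n/p'$ and $F\ge n/2-s+n/p'$. By Theorem \ref{thm:Ap}, the unweighted conditions on $E$ and $F$ suffice for every $p\in(1,\infty)$ once $D\ge3n/2$. On the other hand, the finite-dimensional condition $D>n$ of \cite{BHYY2} is never enough.

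To state the general result, put
\[
 a:=\frac1r,\qquad b:=\frac1{r'},\qquad \hat a:=\min\{a,\tfrac12\},\qquad \hat b:=\min\{b,\tfrac12\},\qquad
 \delta:=\frac{\beta-n}{nr}\in(0,b].
\]
For $0\le\xi\le\lambda$, $0\le\eta\le\mu$ and $u\in(0,\infty]$, define
\begin{align}
 \Gamma(\lambda,\mu,\xi,\eta)&:=a\xi+\min\big\{\delta\mu,\ b\eta+\hat a(\lambda-\xi),\ b\eta+\hat b(\mu-\eta)\big\},\label{eq:Gamma}\\
 \Phi_u(\lambda,\mu)&:=\max_{\xi,\eta}\Big(\Gamma(\lambda,\mu,\xi,\eta)-\eta+\frac{\eta-\xi}{u}\Big),\label{eq:Phi}\\
 \Psi(\lambda,\mu)&:=\frac1n\Big[(D-n)\min\{\lambda,\mu\}+\Big(E-\frac n2-s\Big)(\lambda-\mu)_+
 +\Big(F-\frac n2+s\Big)(\mu-\lambda)_+\Big].\notag
\end{align}
These functions are piecewise linear and homogeneous of degree one. The function $\Psi$ records the decay of the matrix, and $\Phi_u$ the growth that the weight can cause. Let $\Theta:=\{p\}$ in the Besov case and $\Theta:=\{p,q\}$ in the Triebel--Lizorkin case.

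\begin{definition}
The triple $(D,E,F)$ is \emph{admissible} if $E>\frac n2+s$, $F>\frac n2-s$, and $\Phi_u\le\Psi$ on $[0,\infty)^2$ for each $u\in\Theta$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $r\in(1,\infty)$, $\beta\in(n,nr]$, $p\in(0,\infty)$, $q\in(0,\infty]$ and $s\in\R$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item\label{it:adm} $(D,E,F)$ is admissible;
\item\label{it:all} for every Banach space $\fX$ and every $V\in\A_{r,\beta}$, all $(D,E,F)$-almost diagonal operators are bounded on $\dot a^s_{p,q}(\rho)$;
\item\label{it:single} the same holds for the single space $\fX=\ell^r(\ell^2)$.
\end{enumerate}
In the Besov case, any infinite-dimensional $K$-convex space may be used in \eqref{it:single}.
\end{theorem}

Admissibility amounts to finitely many linear inequalities, and Lemma \ref{lem:explicit} gives closed formulas for $\Phi_u$. In the range $\max\Theta\le r$, they show the following.
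\begin{enumerate}[\rm(a)]
\item If $\min\Theta\le1$, the thresholds in \eqref{eq:HLYY} cannot be lowered.
\item If $\min\Theta>1$, the threshold for $F$ in \eqref{eq:HLYY} can be lowered when $D$ is large enough.
\end{enumerate}
Theorem \ref{thm:main} also covers $\max\Theta>r$. There, outside the range of \eqref{eq:HLYY}, only the cruder sufficient condition \cite[Corollary 17.6]{HLYY} was available.

\subsection{Calder\'on--Zygmund operators}\label{ss:CZ}

Let $\gamma>0$, and let $m$ be the largest integer less than $\gamma$. We write $T\in\CZ_\gamma$ if $T:\mathscr S\to\mathscr S'$ is continuous and has the weak boundedness property, $T(y^\alpha)=T^*(x^\alpha)=0$ for $|\alpha|\le m$, and the kernel $\mathcal K$ satisfies, at all $z=(x,y)$ with $x\ne y$,
\begin{equation}\label{eq:CZ}
\begin{aligned}
 |\partial^\alpha\mathcal K(z)|&\lesssim|x-y|^{-n-|\alpha|},&&|\alpha|\le m,\\
 |\partial^\alpha\mathcal K(z+w)-\partial^\alpha\mathcal K(z)|&\lesssim|w|^{\gamma-m}|x-y|^{-n-\gamma},&&|\alpha|=m,\ |w|<\tfrac12|x-y|.
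\end{aligned}
\end{equation}
The derivatives are taken in all $2n$ variables. We say that $T$ is bounded on $\dot A^s_{p,q}(\rho)$ if some bounded operator on this space coincides with $T\otimes\Id$ on $\mathscr S_\infty\otimes\fX$.

\begin{theorem}\label{thm:CZ}
Let the parameters be as in Theorem \ref{thm:main}, and let $\gamma>|s|$. All $T\in\CZ_\gamma$ are bounded on $\dot A^s_{p,q}(\rho)$, for all $\fX$ and all $V\in\A_{r,\beta}$, if and only if $(n+\gamma,\frac n2+\gamma,\frac n2+\gamma)$ is admissible.

In particular, let $p\in(1,\infty)$ and let $\fX$ be infinite-dimensional and $K$-convex. Then all $T\in\CZ_\gamma$ are bounded on $\dot B^s_{p,q}(V)$ for all $V\in\A_p$ if and only if
\begin{equation}\label{eq:gamma}
 \gamma\ge\frac{n}{\max\{p,p'\}}+\Big(\Big(1-\frac2p\Big)s\Big)_+.
\end{equation}
\end{theorem}

For matrix weights, $\gamma>|s|$ is enough in the last statement \cite[Theorem 6.18]{BHYY3}. For the class $\A_p$ of operator weights, \cite[Corollary 21.10]{HLYY} requires $\gamma\ge n/p'+s_-$. Corollary \ref{cor:T1} below also dispenses with the additional vanishing moments of $T^*$ required there, for kernels of smoothness above $n/2$.

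\subsection{Methods and organisation}

The proof of \eqref{eq:HLYY} moves the norm inside the sum over $R$. In Part \ref{part:suf} we instead test against functionals and insert random signs, as in Littlewood's inequality for bilinear forms \cite{Lit}; see \cite{Ben} for the related theory of Schur multipliers. This is the origin of the number $\frac12$ in $\hat a$ and $\hat b$. Different scales are then combined by decoupling of tangent sequences \cite{Hit}, a tool that has been used in dyadic analysis before, for example in \cite{Hyt}.

Part \ref{part:nec} constructs matching weights from nested tensor products of rank-one projections, placed on two Cantor sets. The projections come from the sign matrices of Bennett, Goodman and Newman \cite{BGN}. The transfer to $K$-convex spaces through \cite{FTJ}, and the placing of examples on separated unit cubes, follow \cite[Section 10]{HLYY}. The use of many independent layers to detect $q$ is in the spirit of Christ and Seeger \cite{CS}. Part \ref{part:CZ} treats Calder\'on--Zygmund operators.

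Some questions remain. We do not know whether \eqref{eq:Ap} is necessary in spaces such as $\ell^1$ or $c_0$, or whether Hilbert spaces detect the whole condition in the Triebel--Lizorkin case. If the doubling dimension is allowed to equal $\beta<nr$, Theorem \ref{thm:main} determines the region only up to its boundary. We do not treat $r\le1$, where one can take $\beta=n$ and \eqref{eq:HLYY} reduces to \eqref{eq:FJ}.

\part{Sufficient conditions}\label{part:suf}

\section{The admissible region}

\begin{lemma}\label{lem:explicit}
For $u\le r$, the function $\Phi_u$ is non-decreasing in $1/u$. Moreover:
\begin{enumerate}[\rm(i)]
\item if $u\le1$, then $\Phi_u(\lambda,\mu)=(\frac1u-1+\delta)\mu$;
\item if $1<u\le r$, then $\Phi_u(\lambda,\mu)\le\delta\mu$ and $\Phi_u(0,1)=\delta(1-r'/u')<\delta$;
\item\label{it:r} $\Phi_r(\lambda,\mu)=\min\{\hat a\lambda,\delta\mu,\mu/2\}$;
\item if $\beta=nr$ and $\omega:=|\frac1u-\frac1r|$, then
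\[
 \Phi_u(\lambda,\mu)=\begin{cases}
 \omega\mu+(1-\omega/\hat b)_+\min\{\hat a\lambda,\hat b\mu\},&u\le r,\\
 \omega\lambda+(1-\omega/\hat a)_+\min\{\hat a\lambda,\hat b\mu\},&u\ge r.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\le r$, the expression in \eqref{eq:Phi} is non-increasing in $\xi$. So we may take $\xi=0$, and the monotonicity follows. The expression is then at most $\delta\mu+(\frac1u-1)\eta$, with equality at $\eta=\mu$. This gives (i) and the first claim of (ii). At $(\lambda,\mu)=(0,1)$ it equals $\min\{\delta,b\eta\}-\eta/u'$, which is largest at $\eta=\delta/b$ in case (ii).

For $u=r$, the expression is $\min\{\delta\mu-b\eta,\hat a(\lambda-\xi),\hat b(\mu-\eta)\}$. It is largest at $\xi=\eta=0$, and $\delta\le b$ gives (iii).

If $\delta=b$, the first term of the minimum in \eqref{eq:Gamma} is redundant, and we maximise
\[
 \Big(\frac1u-\frac1r\Big)(\eta-\xi)+\min\{\hat a(\lambda-\xi),\hat b(\mu-\eta)\}.
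\]
For $u\le r$, take $\xi=0$, and take $\mu-\eta=0$ if $\omega\ge\hat b$ and $\mu-\eta=\min\{\mu,\hat a\lambda/\hat b\}$ otherwise. The case $u\ge r$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Ap}, given Theorem \ref{thm:main}]
Take $r=p$ and $\beta=np$, so that $\Phi_p=\min\{\hat a\lambda,\hat b\mu\}$. Both $\Phi_p$ and $\Psi$ are linear on the sectors cut out by the rays through $(1,0)$, $(0,1)$, $(1,1)$ and $(\hat b,\hat a)$. It is therefore enough to compare them at these four points. The first two add nothing to the strict conditions on $E$ and $F$. The third gives the lower bound for $D$. The fourth is a multiple of $(2/p',1)$ if $p\le2$ and of $(1,2/p)$ if $p\ge2$, and gives the second line of \eqref{eq:Ap}.
\end{proof}

The next lemma explains why boundary points can be admissible.

\begin{lemma}\label{lem:strict}
Let $0<a_0<a$, $0<b_0<b$ and $0\le\delta_0<\delta$. Define $\hat a_0,\hat b_0,\Gamma^0,\Phi_u^0$ from these numbers by the same formulas as $\hat a,\hat b,\Gamma,\Phi_u$. If $(D,E,F)$ is admissible, there is $\eps>0$ such that
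\[
 \Phi_u^0(\lambda,\mu)\le\Psi(\lambda,\mu)-\eps(\lambda+\mu)\qquad\text{for all }\lambda,\mu\ge0\text{ and }u\in\Theta.
\]
\end{lemma}

\begin{proof}
By compactness and homogeneity, it is enough to prove $\Gamma^0-\eta+(\eta-\xi)/u<\Psi$ at every non-zero point $(\lambda,\mu,\xi,\eta)$ of the domain. If $\xi>0$ or $\eta>0$, this follows from $\Gamma^0<\Gamma$.

Let $\xi=\eta=0$. Put $\delta_1:=\min\{\delta,\hat b\}$ and $\delta_2:=\min\{\delta_0,\hat b_0\}$. We know that
\begin{equation}\label{eq:known}
 \min\{\hat a\lambda,\delta_1\mu\}\le\Psi(\lambda,\mu)\qquad\text{for all }\lambda,\mu\ge0,
\end{equation}
and we need $\min\{\hat a_0\lambda,\delta_2\mu\}<\Psi(\lambda,\mu)$. If $\lambda\mu=0$, this follows from the strict conditions on $E$ and $F$. Suppose that it fails at a point with $\lambda\mu>0$. Then both minima equal $\Psi(\lambda,\mu)$.

If the minimum in \eqref{eq:known} is $\hat a\lambda$, then $\hat a_0=\hat a$. This forces $a>\frac12$, and hence $\delta_2<\delta_1<\frac12=\hat a$. Thus $\lambda/2\le\delta_2\mu<\delta_1\mu$, and in particular $\mu>\lambda$. A small decrease of $\mu$ leaves the left side of \eqref{eq:known} unchanged. It strictly decreases $\Psi$, because $F>\frac n2-s$. This contradicts \eqref{eq:known}.

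If the minimum is $\delta_1\mu$, then $\delta_2=\delta_1$. This forces $\delta_1=\frac12<b$ and $\hat a_0<\hat a<\frac12$. Now $\mu/2<\hat a\lambda$, so $\lambda>\mu$, and decreasing $\lambda$ gives a contradiction because $E>\frac n2+s$.
\end{proof}

\section{Estimate for a single block}

Fix $V\in\A_{r,\beta}$. Each $\rho_Q$ is an equivalent norm on $\fX$ by \cite[Lemma 2.3]{HLYY}. H\"older's inequality gives
\begin{equation}\label{eq:Holder}
 \rho_Q^*(\fx^*)\le\|V^{-*}\fx^*\|_{\aveL^{r'}(Q)}.
\end{equation}
The reverse H\"older inequalities \cite[Proposition 5.1]{HLYY}, together with the $\A_r$ condition, provide $a_0\in(0,a)$ and $b_0\in(0,b)$ such that, for all cubes $S$,
\[
 \|V\fx\|_{\aveL^{1/a_0}(S)}\lesssim\rho_S(\fx),\qquad
 \|V^{-*}\fx^*\|_{\aveL^{1/b_0}(S)}\lesssim\rho_S^*(\fx^*).
\]
Suppose that $S$ is cut into $M$ equal cubes, and that $\mathscr P$ consists of $m$ of them. Applying H\"older's inequality on their union, we get
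\begin{equation}\label{eq:RH}
 \frac1m\sum_{Q\in\mathscr P}\rho_Q(\fx)\lesssim\Big(\frac Mm\Big)^{a_0}\rho_S(\fx),\qquad
 \frac1m\sum_{Q\in\mathscr P}\rho_Q^*(\fx^*)\lesssim\Big(\frac Mm\Big)^{b_0}\rho_S^*(\fx^*).
\end{equation}
By the definition of $\A_{r,\beta}$, there is also $\delta_0\in[0,\delta)$ with $\rho_S\lesssim M^{\delta_0}\rho_Q$ for each of the $M$ cubes $Q$.

\begin{proposition}\label{prop:block}
Let a cube $S$ be cut into $M_1$ equal cubes, and let $\mathscr Q$ consist of at most $m_1\le M_1$ of them. Let $S$ also be cut into $M_2$ equal cubes, and let $\mathscr R$ consist of at most $m_2\le M_2$ of these. If $\rho_Q^*(g_Q)\le1$ for $Q\in\mathscr Q$ and $\rho_R(f_R)\le1$ for $R\in\mathscr R$, then
\[
 Z:=\frac1{m_1m_2}\sum_{Q\in\mathscr Q}\sum_{R\in\mathscr R}|\pair{f_R}{g_Q}|
 \lesssim\Big(\frac{M_1}{m_1}\Big)^{a_0}\min\Big\{M_2^{\delta_0},\
 \Big(\frac{M_2}{m_2}\Big)^{b_0}m_1^{\hat a_0},\ \Big(\frac{M_2}{m_2}\Big)^{b_0}m_2^{\hat b_0}\Big\}.
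\]
\end{proposition}

\begin{proof}
Adding zero vectors, we may assume that the cardinalities are exactly $m_1$ and $m_2$. Put $\omega_1:=(M_1/m_1)^{a_0}$ and $\omega_2:=(M_2/m_2)^{b_0}$. By \eqref{eq:RH},
\begin{equation}\label{eq:test}
 \frac1{m_1}\sum_Q|\pair{\fx}{g_Q}|\lesssim\omega_1\rho_S(\fx),\qquad
 \frac1{m_2}\sum_R|\pair{f_R}{\fx^*}|\lesssim\omega_2\rho_S^*(\fx^*).
\end{equation}
The case $m=1$ of \eqref{eq:RH}, duality and the doubling bound show that
\[
 \rho_S(f_R)\lesssim\min\{M_2^{\delta_0},M_2^{b_0}\},\qquad \rho_S^*(g_Q)\lesssim M_1^{a_0}.
\]
Inserting $\fx=f_R$ or $\fx^*=g_Q$ in \eqref{eq:test}, we obtain
\[
 Z\lesssim\min\{\omega_1M_2^{\delta_0},\ \omega_1\omega_2m_2^{b_0},\ \omega_1\omega_2m_1^{a_0}\}.
\]

By duality, the second bound in \eqref{eq:test} gives $\rho_S(\sum_R\eps_Rf_R)\lesssim m_2\omega_2$ for every choice of signs $\eps_R$. Take the signs to be random. The Cauchy--Schwarz and Khintchine inequalities, followed by the first bound in \eqref{eq:test}, yield
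\[
 Z\le\frac1{m_1m_2^{1/2}}\sum_Q\Big(\sum_R|\pair{f_R}{g_Q}|^2\Big)^{1/2}
 \lesssim\frac1{m_1m_2^{1/2}}\,\EE\sum_Q\Big|\Big\langle\sum_R\eps_Rf_R,g_Q\Big\rangle\Big|
 \lesssim\omega_1\omega_2m_2^{1/2}.
\]
Placing the signs on the $g_Q$ instead gives $Z\lesssim\omega_1\omega_2m_1^{1/2}$. The claim is the minimum of these five bounds.
\end{proof}

\section{Comparing thin sets across scales}

Two finite sequences of random variables $(d_h)$ and $(e_h)$ are \emph{tangent} with respect to a filtration $(\mathscr F_h)$ if $d_h$ and $e_h$ are $\mathscr F_{h+1}$-measurable and have the same conditional distribution given $\mathscr F_h$. For non-negative tangent sequences and $v\in(0,\infty)$, we have
\begin{equation}\label{eq:tangent}
 \EE\Big(\sum_hd_h\Big)^v\approx_v\EE\Big(\sum_he_h\Big)^v,\qquad
 \EE\max_hd_h^v\approx\EE\max_he_h^v.
\end{equation}
The first estimate is Hitczenko's theorem \cite{Hit}. The second is elementary and well known. If $\mathsf h$ is the first index with $e_h>t$, then
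\[
 \PP(\max_hd_h>t)\le\PP(\mathsf h<\infty)+\sum_h\PP(d_h>t,\ \mathsf h\ge h)=2\,\PP(\max_he_h>t).
\]

For finitely supported $c=\{c_S\}_{S\in\D}$ with $c_S\ge0$, and sets $G=\{G_S\}_{S\in\D}$, write
\[
 [c,G]:=\Big\|\Big\{\sum_{S\in\D_h}c_S\one_{G_S}\Big\}_{h\in\Z}\Big\|_{(L^p\ell^q)_A}.
\]

\begin{lemma}\label{lem:thin}
Let $L\ge1$ be an integer, $\nu\in\{-1,0,1\}^n$, and $\sigma,\tau\in\{1,\frac12,\frac14,\ldots\}$. For each $S\in\D$, let $G_S\subset S$ and $G'_S\subset S+\ell(S)\nu$ be unions of dyadic cubes of side length $2^{-L}\ell(S)$, with $|G_S|=\tau|S|$ and $|G'_S|=\sigma|S|$. Then
\[
 [c,G]\le CL^C\max_{u\in\Theta}\Big(\frac\tau\sigma\Big)^{1/u}\,[c,G'],\qquad C=C(n,p,q).
\]
\end{lemma}

\begin{proof}
In the Besov case, $[c,G]=(\tau/\sigma)^{1/p}[c,G']$. In the Triebel--Lizorkin case, we split the generations $h$ into residue classes modulo $L$, at the cost of a power of $L$. So assume that $c$ lives on one class, and let $h$ run over that class only.

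Let $U_h$ be independent and uniformly distributed on $[0,1]$. Put $c_h:=\sum_{S\in\D_h}c_S\one_S$ and
\[
 N_\tau(c):=\Big(\EE\big\|\{c_h\one_{\{U_h\le\tau\}}\}_h\big\|_{L^p(\ell^q)}^p\Big)^{1/p}.
\]
Work on one cube of the coarsest generation that occurs in $c$, with normalised measure, times the probability space of the $U_h$. Let $\mathscr F_h$ be generated by $\D_h$ and the $U_{h'}$ with $h'<h$. Both $\sum_{S\in\D_h}c_S\one_{G_S}$ and $c_h\one_{\{U_h\le\tau\}}$ are $\mathscr F_{h+L}$-measurable. Given $\mathscr F_h$, each equals $c_h$ with probability $\tau$ and $0$ otherwise. Hence the two sequences are tangent.

Apply \eqref{eq:tangent} to their $q$-th powers with $v=p/q$, or to their maxima if $q=\infty$, and sum over the coarsest cubes. This gives $[c,G]\approx N_\tau(c)$. In the same way $[c,G']\approx N_\sigma(c')$, where $c'_{S+\ell(S)\nu}:=c_S$.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator and fix $0<v<\min\{p,q\}$. Then $c_h^v\lesssim\mathcal M((c'_h)^v)$. The Fefferman--Stein inequality, used for each fixed value of the $U_h$, gives $N_\sigma(c)\lesssim N_\sigma(c')$.

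It remains to check that, for integers $K\geq1$ with $K\sigma\le1$,
\begin{equation}\label{eq:scale}
 K^{\min\{1/p,1/q\}}N_\sigma(c)\le N_{K\sigma}(c)\le K^{\max\{1/p,1/q\}}N_\sigma(c).
\end{equation}
Indeed, the lemma then follows from the right inequality if $\tau\ge\sigma$, and from the left one, with $\tau$ in place of $\sigma$, otherwise.

Cut $[0,K\sigma]$ into $K$ equal intervals. For $q<\infty$, this writes $\sum_hc_h^q\one_{\{U_h\le K\sigma\}}$ as a sum of $K$ non-negative functions, each distributed like $\sum_hc_h^q\one_{\{U_h\le\sigma\}}$. The $L^{p/q}$ quasi-norm of the sum lies between $K$ and $K^{q/p}$ times that of one term. This follows from Minkowski's inequality and the superadditivity of $t^{p/q}$ when $p\geq q$, and from their reverses when $p<q$. For $q=\infty$ we have a maximum of $K$ equidistributed functions, and the factor lies between $1$ and $K^{1/p}$. This proves \eqref{eq:scale}.
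\end{proof}

\section{Boundedness of almost diagonal operators}\label{sec:suf}

We first normalise. Put
\[
 f_R:=\ell(R)^{-s-\frac n2}t_R,\qquad \tilde b_{QR}:=\Big(\frac{\ell(R)}{\ell(Q)}\Big)^{s+\frac n2}b_{QR},\qquad
 \|f\|:=\Big\|\Big\{\sum_{R\in\D_j}\rho_R(f_R)\one_R\Big\}_j\Big\|_{(L^p\ell^q)_A}.
\]
Then $\|f\|=\|t\|_{\dot a^s_{p,q}(\rho)}$, and $B$ becomes $\tilde B:=\{\tilde b_{QR}\}$.

Given $Q,R\in\D$, let $S$ be the smallest dyadic cube with $Q\subseteq S$, $\ell(R)\le\ell(S)$ and $R\subset3S$. Then $\ell(S)\approx\ell(Q)+\ell(R)+|x_Q-x_R|$. We say that $(Q,R)$ has \emph{type} $(\lambda,\mu,\nu)$ if
\[
 \ell(Q)=2^{-\lambda}\ell(S),\qquad\ell(R)=2^{-\mu}\ell(S),\qquad R\subseteq S+\ell(S)\nu,\quad\nu\in\{-1,0,1\}^n.
\]
For such a pair, the right side of \eqref{eq:AD} is comparable to $2^{-D\min\{\lambda,\mu\}-E(\lambda-\mu)_+-F(\mu-\lambda)_+}$. Hence \eqref{eq:AD} is equivalent to
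\begin{equation}\label{eq:ADnorm}
 |\tilde b_{QR}|\lesssim2^{-n(\mu+\Psi(\lambda,\mu))}.
\end{equation}

The following statement contains \eqref{it:adm} $\Rightarrow$ \eqref{it:all} of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:suf}
Let $(D,E,F)$ be admissible and $V\in\A_{r,\beta}$. There is $\eps'>0$ such that every $(D-\eps',E-\eps',F-\eps')$-almost diagonal operator is bounded on $\dot a^s_{p,q}(\rho)$.
\end{proposition}

\begin{proof}
Take $a_0,b_0,\delta_0$ as in Proposition \ref{prop:block}. Lowering $D,E,F$ by $\eps'$ lowers $\Psi$ by $\eps'\max\{\lambda,\mu\}/n$. So for small $\eps'$, the conclusion of Lemma \ref{lem:strict} still holds with some $\eps>0$. From now on $\Psi$ refers to the lowered triple.

\subsubsection*{Pairs of one type}
Let $\tilde B^{\lambda\mu\nu}$ be the part of $\tilde B$ supported on pairs of type $(\lambda,\mu,\nu)$, and let $f$ be finitely supported. Fix $S\in\D$. List the $2^{n\mu}$ dyadic subcubes of $S+\ell(S)\nu$ of side length $2^{-\mu}\ell(S)$ as $R_1,R_2,\ldots$, in decreasing order of $\rho_R(f_R)$. For $l=0,\ldots,n\mu$, put
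\[
 \mathscr R_l:=\{R_i:2^l\le i<2^{l+1}\},\qquad c^l_S:=\rho_{R_{2^l}}(f_{R_{2^l}}),\qquad G'^{\,l}_S:=\bigcup_{i\le2^l}R_i.
\]
Then $\rho_R(f_R)\le c_S^l$ for $R\in\mathscr R_l$, while $[c^l,G'^{\,l}]\le\|f\|$.

For $Q\subseteq S$ with $\ell(Q)=2^{-\lambda}\ell(S)$, we have $(\tilde B^{\lambda\mu\nu}f)_Q=\sum_lf_Q^l$, where
\[
 f^l_Q:=\sum_{R\in\mathscr R_l}\tilde b^{\lambda\mu\nu}_{QR}f_R.
\]
Fix $l$, and list these cubes as $Q_1,Q_2,\ldots$ in decreasing order of $\rho_Q(f^l_Q)$. For $j=0,\ldots,n\lambda$, put $\xi:=\lambda-j/n$ and $\eta:=\mu-l/n$.

Choose functionals $g_Q$ with $\rho_Q^*(g_Q)=1$ that norm the vectors $f_Q^l$. Apply Proposition \ref{prop:block} in the cube $3S$, with
\[
 M_1=3^n2^{n\lambda},\qquad M_2=3^n2^{n\mu},\qquad m_1=2^j,\qquad m_2=2^l.
\]
Its right side is comparable to $2^{n\Gamma^0(\lambda,\mu,\xi,\eta)}$. Together with \eqref{eq:ADnorm}, this gives, for $i\ge2^j$,
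\[
 \rho_{Q_i}(f^l_{Q_i})\le2^{-j}\sum_{i'\le2^j}\rho_{Q_{i'}}(f^l_{Q_{i'}})
 \lesssim2^{-n(\mu+\Psi)}\,2^l\,2^{n\Gamma^0}c^l_S=2^{n(\Gamma^0-\eta-\Psi)}c_S^l.
\]
Let $G^{jl}_S$ be a union of exactly $2^j$ of the cubes $Q_i$, including all those with $2^j\le i<2^{j+1}$. Then
\[
 \sum_Q\rho_Q\big((\tilde B^{\lambda\mu\nu}f)_Q\big)\one_Q\lesssim\sum_{j,l}2^{n(\Gamma^0-\eta-\Psi)}c^l_S\one_{G^{jl}_S},
\]
where the left sum is over the cubes $Q_i$.

The sets $G_S^{jl}$ and $G_S'^{\,l}$ have relative measures $\tau=2^{-n\xi}$ and $\sigma=2^{-n\eta}$. We apply Lemma \ref{lem:thin} with $L=1+\max\{\lambda,\mu\}$ to each of the $(1+n\lambda)(1+n\mu)$ terms. A shift of the generation index does not change the quasi-norm, so
\begin{equation}\label{eq:type}
 \|\tilde B^{\lambda\mu\nu}f\|\lesssim(1+\lambda+\mu)^C\max_{u\in\Theta}2^{n(\Phi^0_u(\lambda,\mu)-\Psi(\lambda,\mu))}\|f\|
 \lesssim2^{-\eps(\lambda+\mu)/2}\|f\|.
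\end{equation}
Every row of $\tilde B^{\lambda\mu\nu}$ has finitely many non-zero entries. Hence \eqref{eq:type} extends to all $f$ by truncation and Fatou's lemma.

\subsubsection*{Summation and convergence}
Estimate \eqref{eq:type} holds with the same constant if any entries of the matrix are replaced by zero. Fix $Q$. For any finite set of cubes $R$ whose types satisfy $\lambda+\mu\ge N$, it follows that
\[
 \rho_Q\Big(\sum_R\tilde b_{QR}f_R\Big)\lesssim|Q|^{-1/p}2^{-\eps N/4}\|f\|.
\]
Only finitely many $R$ have $\lambda+\mu<N$. So the series $(\tilde Bf)_Q$ converges unconditionally. Finally, $\|\cdot\|^{\min\{1,p,q\}}$ is subadditive, and summing \eqref{eq:type} over all types gives $\|\tilde Bf\|\lesssim\|f\|$.
\end{proof}

\part{Necessary conditions}\label{part:nec}

\section{Weights built on trees}

By a \emph{tree} we mean a family $\mathscr T$ of dyadic cubes, together with the top element $\R^n$, such that every point lies in finitely many members and the following separation holds. For a cube $J\in\mathscr T$, let its \emph{parent} $\hat J$ be the smallest member strictly containing it. We require that $3J\subset\hat J$, and that $3J\cap3J'=\varnothing$ for distinct children $J,J'$ of the same parent.

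Suppose that invertible operators $A_J\in\mathscr L(\fX)$ are given for $J\in\mathscr T$, with $A_{\R^n}=\Id$. We set $V(x):=A_J$, where $J$ is the smallest member containing $x$. This function is countably valued, so it is a weight.

\begin{lemma}\label{lem:tree}
Let $\delta_0\geq0$. Suppose that, uniformly over the cubes $I\subseteq J$ of $\mathscr T$,
\begin{enumerate}[\rm(T1)]
\item $\|A_J\fx\|\approx\|A_{\hat J}\fx\|$;
\item $\|V\fx\|_{\aveL^r(J)}\lesssim\|A_J\fx\|$ and $\|V^{-*}\fx^*\|_{\aveL^{r'}(J)}\lesssim\|A_J^{-*}\fx^*\|$;
\item $\|A_J\fx\|\lesssim(|J|/|I|)^{\delta_0}\|A_I\fx\|$.
\end{enumerate}
Then $V\in\A_r$, $V$ has doubling dimension $n+nr\delta_0$, and $\rho_J(\fx)\approx\|A_J\fx\|$ for all cubes $J\in\mathscr T$. All constants depend only on $n,r,\delta_0$ and those in \textup{(T1)--(T3)}.
\end{lemma}

\begin{proof}
Let $P$ be any cube. If $I\in\mathscr T$ meets $P$ and $\ell(I)\ge\ell(P)$, then $P\subset3I$. By the separation, such members form a chain. Let $I_P$ be the smallest one; possibly $I_P=\R^n$.

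On $P\setminus I_P$, the weight equals the operator of the parent of $I_P$. On $P\cap I_P$, it equals $A_{I_P}$ outside the children of $I_P$. The children that meet $P$ are smaller than $P$, so they are disjoint subsets of $3P$. Now (T1), its dual form $\|A_J^{-*}\fx^*\|\approx\|A_{\hat J}^{-*}\fx^*\|$, and (T2) on these children give
\[
 \rho_P(\fx)\lesssim\|A_{I_P}\fx\|,\qquad\|V^{-*}\fx^*\|_{\aveL^{r'}(P)}\lesssim\|A_{I_P}^{-*}\fx^*\|.
\]
Dualising the first bound gives $\|A_{I_P}^{-*}\fx^*\|\lesssim\rho_P^*(\fx^*)$, so $V\in\A_r$. The second bound and \eqref{eq:Holder} give, again by duality, $\rho_P(\fx)\approx\|A_{I_P}\fx\|$. For $J\in\mathscr T$ we have $I_J=J$.

Let $P\subset P'$. Since $P\subset3I_{P'}$, the separation shows that $I_P$ is either the parent of $I_{P'}$ or is contained in $I_{P'}$. If it is the parent, or equals $I_{P'}$, then $\rho_{P'}\approx\rho_P$. Otherwise, let $J$ be the child of $I_{P'}$ that contains $I_P$. It meets $P'$, so $|J|<|P'|$, while $|I_P|\ge|P|$. By (T1) and (T3),
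\[
 \rho_{P'}(\fx)\approx\|A_J\fx\|\lesssim(|P'|/|P|)^{\delta_0}\rho_P(\fx).\qedhere
\]
\end{proof}

Our operators $A_J$ will be built from the following vectors. We write $P_v$ for the orthogonal projection onto a unit vector $v$.

\begin{lemma}\label{lem:vectors}
Let $N_1,N_2$ be positive integers and $d:=\lfloor\min\{N_1^{2\hat a},N_2^{2\hat b}\}\rfloor$. There are unit vectors $v_1,\ldots,v_{N_1}$ and $w_1,\ldots,w_{N_2}$ in $\C^d$, with real entries and $|(v_i,w_j)|=d^{-1/2}$ for all $i,j$, such that
\[
 \Big(\frac1{N_1}\sum_i|(P_{v_i}\otimes\Id)h|^r\Big)^{1/r}+
 \Big(\frac1{N_2}\sum_j|(P_{w_j}\otimes\Id)h|^{r'}\Big)^{1/r'}\le C_rd^{-1/2}|h|
\]
for every finite-dimensional Hilbert space $H$ and all $h\in\C^d\otimes H$.
\end{lemma}

\begin{proof}
By symmetry we may assume $r\le2$. Then $N_1\ge d$ and $N_2\ge d^{r'/2}$. Let the $v_i$ run cyclically through the standard basis. Each basis vector occurs at most $2N_1/d$ times. So the first average is at most $(2/d)^{1/2}|h|$ with exponent $2$, and hence also with exponent $r$.

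By \cite{BGN}, for $r'\in[2,\infty)$ there is an $N_2\times d$ matrix of signs whose norm from $\ell^2_d$ to $\ell^{r'}_{N_2}$ is at most a constant, depending only on $r$, times $\max\{N_2^{1/r'},d^{1/2}\}=N_2^{1/r'}$. Let the $w_j$ be its rows divided by $d^{1/2}$. This gives the second estimate for $H=\C$.

In general, write $h=\sum_lh_l\otimes e_l$ with $(e_l)$ orthonormal. Then $|(P_{w_j}\otimes\Id)h|^2=\sum_l|(h_l,w_j)|^2$, and the triangle inequality in $\ell^{r'/2}$ finishes the proof.
\end{proof}

\section{Unbounded almost diagonal operators}\label{sec:nec}

The main step is the following proposition. We keep the normalisation of Section \ref{sec:suf}.

\begin{proposition}\label{prop:nec}
Suppose that $\Phi_u>\Psi$ at some point, for some $u\in\Theta$. If $u=p$, let $\fX$ be any infinite-dimensional $K$-convex space. Otherwise let $\fX=\ell^r(\ell^2)$. Then there are $V\in\A_{r,\beta}$, a $(D,E,F)$-almost diagonal matrix $B$, and finitely supported sequences $f^{(k)}$ such that $\|\tilde Bf^{(k)}\|/\|f^{(k)}\|\to\infty$.
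\end{proposition}

\begin{proof}
There is a point $(\lambda,\mu,\xi,\eta)$ at which
\[
 \Delta:=\Gamma-\eta+\frac{\eta-\xi}{u}-\Psi>0.
\]
By continuity we may take its coordinates to be positive rationals. By homogeneity we may then take them to be integers, with $\xi$, $\eta$ and $\Delta$ as large as we wish in terms of $n$, $r$ and $\delta$. This point is now fixed, and $\Gamma,\Psi$ denote the values there.

Apply Lemma \ref{lem:vectors} with $N_1:=2^{n(\lambda-\xi)}$ and $N_2:=2^{n(\mu-\eta)}$. With $c:=\min\{\frac14,\frac1{2C_r}\}$, put
\[
 \theta_1:=c\,2^{na\xi}d^{1/2},\qquad\theta_2:=c\min\{2^{nb\eta}d^{1/2},2^{n\delta\mu}\},\qquad\delta_0:=\delta-\frac1{n\mu}.
\]
We may assume that $\theta_1,\theta_2\ge1$ and $\delta_0>0$. Since $d\ge\frac12\min\{N_1^{2\hat a},N_2^{2\hat b}\}$, we have
\begin{equation}\label{eq:theta}
 \theta_1\theta_2d^{-1/2}\ge\tfrac12c^22^{n\Gamma}.
\end{equation}
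Implicit constants below may depend on all these numbers, but not on the depth $k$.

\subsubsection*{The model of depth $k$ on a dyadic cube $S$}
Let $S^+$ and $S^-$ be the dyadic cubes of side length $\ell(S)/16$ whose triples lie in $S$, at its lower corner and at the opposite corner respectively. They are the two \emph{roots}, and have depth $0$.

Let $I\subseteq S^+$ be a cube of depth $j<k$. Cut it into $N_1$ equal cells. In each cell choose a dyadic cube of side length $2^{-\lambda}\ell(I)$ whose triple lies in the cell; this is possible for $\xi\ge2$. These cubes are the children of $I$, labelled $1,\ldots,N_1$. Do the same below $S^-$, with $N_2$ and $\mu$ in place of $N_1$ and $\lambda$. The cubes of depth $k$ are the \emph{leaves}. The leaves below $S^+$ and below $S^-$ fill the fractions
\[
 \tau_k:=16^{-n}2^{-nk\xi},\qquad\sigma_k:=16^{-n}2^{-nk\eta}
\]
of $S$, respectively. We use the same pattern, translated and dilated, on every $S$.

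Let $H_k:=(\C^d)^{\otimes k}$. If $I\subseteq S^+$ has depth $j$ and successive labels $i_1,\ldots,i_j$, put
\[
 \Pi_I:=P_{v_{i_1}}\otimes\cdots\otimes P_{v_{i_j}}\otimes\Id,\qquad
 C_I:=\sum_{J\supseteq I}\theta_1^{\operatorname{depth}J}\,\Pi_J,\qquad A_I:=C_I.
\]
The sum runs over $I$ and its ancestors up to the root, for which $\Pi_{S^+}=\Id$. Below $S^-$, define $\Pi_I$ and $C_I$ with $w$ and $\theta_2$ in place of $v$ and $\theta_1$, and put $A_I:=C_I^{-1}$.

We verify (T1)--(T3). Along a branch the projections decrease, so the $C_I$ are commuting positive operators. If $J$ is a child of $I$, then
\begin{equation}\label{eq:child}
 \Id\le C_I\le C_J\le(1+\theta)C_I,
\end{equation}
where $\theta$ is $\theta_1$ or $\theta_2$ as appropriate. As $A_{S^\pm}=\Id$, this gives (T1). It also gives (T3). Below $S^+$ the norms $|A_Ih|$ increase along a branch. Below $S^-$, each step divides the volume by $2^{n\mu}$ and the norm by at most $1+\theta_2\le2\theta_2\le2^{n\mu\delta_0}$.

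For (T2), let $I\subseteq S^+$ have depth $j$. Applying Lemma \ref{lem:vectors} successively in the tensor factors $j+1,\ldots,j+i$, we get
\[
 \Big\|\sum_{\substack{J\subset I\\\operatorname{depth}J=j+i}}\one_J\Pi_Jh\Big\|_{\aveL^r(I)}
 \le\big(2^{-na\xi}C_rd^{-1/2}\big)^i|\Pi_Ih|\le(2\theta_1)^{-i}|\Pi_Ih|.
\]
On $I$ we have $V=C_I+\sum_{J\subsetneq I}\theta_1^{\operatorname{depth}J}\one_J\Pi_J$. Since $\theta_1^j|\Pi_Ih|\le|C_Ih|$, it follows that
\[
 \|Vh\|_{\aveL^r(I)}\le|C_Ih|+\sum_{i\ge1}2^{-i}\theta_1^j|\Pi_Ih|\le2|A_Ih|.
\]
Also, $|V(x)^{-*}h|\le|A_I^{-*}h|$ for $x\in I$, by \eqref{eq:child}. Below $S^-$ the same argument applies with $V$ and $V^{-*}$ interchanged and $r'$ in place of $r$, because $\theta_2\le c\,2^{nb\eta}d^{1/2}$.

\subsubsection*{Transfer to a $K$-convex space}
Let $\fY$ be infinite-dimensional and $K$-convex. By \cite{FTJ}, in the form given in \cite[Corollary 9.8]{HLYY}, there are operators $\iota:H_k\to\fY$ and $\pi:\fY\to H_k$ with $\pi\iota=\Id$ and norms bounded independently of $k$. Replace each $A_I$ by $A_I':=\Id-\iota\pi+\iota A_I\pi$, whose inverse is $\Id-\iota\pi+\iota A_I^{-1}\pi$. Then
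\[
 \|A'_I\fx\|\approx\|(\Id-\iota\pi)\fx\|+|A_I\pi\fx|,\qquad
 \|(A'_I)^{-*}\fx^*\|\approx\|(\Id-\iota\pi)^*\fx^*\|+|A_I^{-*}\iota^*\fx^*|.
\]
Thus (T1)--(T3) persist, and $\|A'_I\iota h\|\approx|A_Ih|$.

\subsubsection*{The weight}
For $k\geq1$, let $W_k:=[0,1)^n+(4k,0,\ldots,0)$ and $L_k:=4+k\max\{\lambda,\mu\}$. Let $M_k\ge1$ be integers to be chosen below. The \emph{$l$-th layer}, $l\ge0$, consists of one model of depth $k$ on each cube $S\in\D_{lL_k}$ contained in $W_k$, for each $k$ with $M_k>l$. Its cubes form a tree in which all roots are children of $\R^n$. By Lemma \ref{lem:tree}, it defines a weight $V_l\in\A_r$ on $\fY$ of doubling dimension $n+nr\delta_0<\beta$, with constants independent of $l$.

If $u=p$, take $M_k=1$, $\fY=\fX$ and $V=V_0$.

Otherwise, take $\fY=\ell^2$ and $V:=\bigoplus_lV_l$ on $\ell^r(\ell^2)$. At each point only finitely many $V_l$ differ from the identity, so $V$ is a weight. The norm $\rho_Q$ is the $\ell^r$ sum of the norms of the layers. Both $\rho_Q^*$ and $\|V^{-*}\cdot\|_{\aveL^{r'}(Q)}$ are the corresponding $\ell^{r'}$ sums. Hence $V\in\A_{r,\beta}$ in this case too.

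\subsubsection*{The operator}
Consider a model of depth $k$ on $S$. For leaves $Q\subset S^+$ and $R\subset S^-$, let $v_Q$ and $w_R$ be the unit tensors $v_{i_1}\otimes\cdots\otimes v_{i_k}$ and $w_{j_1}\otimes\cdots\otimes w_{j_k}$ given by their labels. Then $|(v_Q,w_R)|=d^{-k/2}$. Put
\[
 \tilde b_{QR}:=2^{-nk(\mu+\Psi)}\operatorname{sgn}(v_Q,w_R),\qquad f_R:=\theta_2^kw_R.
\]
Here $H_k$ is embedded in $\fX$ by $\iota$, in the coordinate of the layer concerned. Set all entries not arising from a model equal to zero.

The first two components of the type of $(Q,R)$ are $k\lambda+O(1)$ and $k\mu+O(1)$. So \eqref{eq:ADnorm} holds, and $B$ is $(D,E,F)$-almost diagonal. Let $f^{(k)}$ be the part of $f$ that lies in $W_k$; it is finitely supported.

Since $C_Rw_R=(1+\theta_2+\cdots+\theta_2^k)w_R$, we have $\rho_R(f_R)\lesssim1$. On the other hand, $|A_Qh|\ge\theta_1^k|(h,v_Q)|$. By \eqref{eq:theta}, every leaf $Q\subset S^+$ satisfies
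\[
 \rho_Q\big((\tilde Bf^{(k)})_Q\big)\gtrsim\big(\theta_1\theta_2d^{-1/2}N_2\,2^{-n(\mu+\Psi)}\big)^k
 \ge\big(\tfrac12c^22^{n(\Gamma-\eta-\Psi)}\big)^k.
\]
For $l<M_k$, let $G_l^\pm\subset W_k$ be the union of the leaves of the $l$-th layer below the roots $S^\pm$. For either sign, different layers give leaves of different generations. We claim that $M_k$ can be chosen so that
\begin{equation}\label{eq:layers}
 \big\|\{\one_{G_l^+}\}_{l<M_k}\big\|_{(L^p\ell^q)_A}\ge\frac12\Big(\frac{\tau_k}{\sigma_k}\Big)^{1/u}
 \big\|\{\one_{G_l^-}\}_{l<M_k}\big\|_{(L^p\ell^q)_A}.
\end{equation}
For $u=p$ and $M_k=1$ this is clear. Otherwise $u=q$, and we are in the Triebel--Lizorkin case. By the choice of $L_k$, the sets $G_l^+$ are independent events of probability $\tau_k$ in $W_k$. The law of large numbers and bounded convergence give
\[
 M^{-1/q}\big\|\{\one_{G_l^+}\}_{l<M}\big\|_{L^p(\ell^q)}\to\tau_k^{1/q}\qquad\text{as }M\to\infty,
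\]
also when $q=\infty$. The same holds for $G_l^-$ with $\sigma_k$. So \eqref{eq:layers} holds for large $M_k$.

Since $\tau_k/\sigma_k=2^{nk(\eta-\xi)}$, we conclude that
\[
 \|\tilde Bf^{(k)}\|\gtrsim\big(\tfrac12c^22^{n\Delta}\big)^k\|f^{(k)}\|.
\]
The constant $c$ depends only on $r$, so we could choose $\Delta$ with $\frac12c^22^{n\Delta}\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:suf} gives \eqref{it:adm} $\Rightarrow$ \eqref{it:all}, and \eqref{it:all} $\Rightarrow$ \eqref{it:single} is trivial. The space $\ell^r(\ell^2)$ is $K$-convex. So, by Proposition \ref{prop:nec}, statement \eqref{it:single} implies $\Phi_u\le\Psi$ for $u\in\Theta$, as does its stated variant in the Besov case.

The strict conditions on $E$ and $F$ are needed even for $V\equiv\Id$. This is known in most cases \cite{BHYY2}, and here is a short argument. Fix a unit vector $\fx$. Let $f_R=\fx$ for the cubes $R\subset[0,1)^n$ of generations $1,\ldots,2N$, and $f_R=0$ otherwise. Then $\|f\|=(2N)^{1/q}$.

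If $E\le\frac n2+s$, take $\tilde b_{QR}=1$ for $Q\subseteq R$. If $F\le\frac n2-s$, take instead $\tilde b_{QR}=|R|/|Q|$ for $R\subseteq Q$. Let all other entries vanish. In both cases \eqref{eq:ADnorm} holds, and $\|(\tilde Bf)_Q\|\ge N$ on all subcubes of $[0,1)^n$ in $N$ different generations. Thus $\|\tilde Bf\|\ge N^{1+1/q}$, and $B$ is unbounded.
\end{proof}

\part{Singular integrals}\label{part:CZ}

\section{Calder\'on--Zygmund operators}

Let $\varphi,\psi$ be a pair of Littlewood--Paley functions that give a reproducing formula. Put $S_\varphi f:=\{\pair f{\varphi_Q}\}_Q$ and $T_\psi t:=\sum_Qt_Q\psi_Q$. By \cite[Theorem 15.3]{HLYY}, for $V\in\A_r$ the maps
\begin{equation}\label{eq:phi}
 S_\varphi:\dot A^s_{p,q}(\rho)\to\dot a^s_{p,q}(\rho),\qquad T_\psi:\dot a^s_{p,q}(\rho)\to\dot A^s_{p,q}(\rho)
\end{equation}
are bounded for all $p,q,s$, and $T_\psi S_\varphi$ is the identity.

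We use the classes $\CZO^1(\gamma_1,\gamma_2,m_1,m_2)$ of \cite[Definition 6.17]{BHYY3}; see also \cite[Definition 21.6]{HLYY}. Their kernels have smoothness $\gamma_1$ in $x$ and $\gamma_2$ in $y$. Their cancellation conditions are $T(y^\alpha)=0$ for $|\alpha|\le m_1$ and $T^*(x^\alpha)=0$ for $|\alpha|\le m_2$. Directly from the definitions, $\CZ_\gamma\subseteq\CZO^1(\gamma,\gamma,m,m)$.

The following scalar statement is established in the proofs of \cite[Proposition 21.2(i) and Theorem 21.8(i)]{HLYY}, on the basis of \cite[Lemma 3.7 and Propositions 6.5 and 6.19]{BHYY3}.

\begin{lemma}[\cite{BHYY3,HLYY}]\label{lem:scalar}
Let $T\in\CZO^1(\gamma_1,\gamma_2,m_1,m_2)$, where
\[
 \gamma_1>\Big(E-\frac n2\Big)_+,\quad\gamma_2>\max\Big\{0,D-n,F-\frac n2\Big\},\quad
 m_1\ge\Big\lfloor E-\frac n2\Big\rfloor_+,\quad m_2\ge\Big\lfloor F-\frac n2\Big\rfloor.
\]
Then $B_T:=\{\pair{T\psi_R}{\varphi_Q}\}_{Q,R}$ is $(D,E,F)$-almost diagonal, and $T=T_\psi B_TS_\varphi$ on $\mathscr S_\infty$.
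\end{lemma}

Hence $T$ is bounded on $\dot A^s_{p,q}(\rho)$ whenever $B_T$ is bounded on $\dot a^s_{p,q}(\rho)$. The extension is the composition $T_\psi B_TS_\varphi$.

\begin{corollary}\label{cor:T1}
Let $\fX$ be a Banach space, $p\in(1,\infty)$ and $V\in\A_p$. Every $T\in\CZO^1(\gamma_1,\gamma_2,m_1,m_2)$ with
\[
 \gamma_1>s_+,\qquad\gamma_2>\max\{n/2,-s\},\qquad m_1\ge\lfloor s\rfloor_+,\qquad m_2\ge\lfloor-s\rfloor
\]
is bounded on $\dot B^s_{p,q}(V)$. In particular, no condition on $T^*(1)$ is needed when $s>0$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:Ap} and Lemma \ref{lem:scalar} to $(D,E,F)=(\frac{3n}2,\frac n2+s+\eps,\frac n2-s+\eps)$ with a small $\eps>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CZ}]
For the triple $(n+\gamma,\frac n2+\gamma,\frac n2+\gamma)$ with $\gamma>|s|$, the conditions \eqref{eq:Ap} reduce to \eqref{eq:gamma}. So it is enough to prove the general equivalence, with the necessity shown in the spaces $\fX$ of Proposition \ref{prop:nec}.

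\subsubsection*{Sufficiency}
By Lemma \ref{lem:scalar}, $B_T$ is $(n+\gamma',\frac n2+\gamma',\frac n2+\gamma')$-almost diagonal for every $\gamma'\in(m,\gamma)$. For $\gamma'$ close to $\gamma$, it is bounded by Proposition \ref{prop:suf}.

\subsubsection*{Construction of a counterexample}
Suppose that the triple is not admissible. As $\gamma>|s|$, the strict conditions on $E$ and $F$ hold, so Proposition \ref{prop:nec} applies. Take $V$ and $B$ from its proof, and let $t^{(k)}$ correspond to $f^{(k)}$.

Let $\chi$ be a real compactly supported Daubechies wavelet on $\R^n$ of sufficiently high order, with $L^2$-normalised copies $\chi_Q$. By the wavelet characterisation \cite[Corollary 20.3]{HLYY},
\begin{equation}\label{eq:wavelet}
 \Big\|\sum_Qt_Q\chi_Q\Big\|_{\dot A^s_{p,q}(\rho)}\approx\|t\|_{\dot a^s_{p,q}(\rho)}
\end{equation}
for finitely supported $t$. Remove from $B$ the entries of the finitely many smallest depths $k$, so that in every remaining model the wavelets of the leaves below $S^\pm$ are supported in $3S^\pm$. Define
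\[
 Tg:=\sum_{Q,R}b_{QR}\pair g{\chi_R}\chi_Q.
\]

\subsubsection*{Verification that $T\in\CZ_\gamma$}
By \eqref{eq:FJ}, $B$ is bounded on $\ell^2(\D)=\dot b^0_{2,2}$. Hence $T$ is bounded on $L^2$, and in particular weakly bounded. It is a sum over $k$ of finite-rank operators with kernels supported in $W_k\times W_k$. These operators and their adjoints annihilate polynomials of degree at most $m$, which gives the cancellation conditions.

Let $\mathcal K_S$ be the part of the kernel coming from the model on $S$, and let $\ell_*$ be the smaller of the two side lengths of its leaves. For our triple, \eqref{eq:AD} reads
\[
 |b_{QR}|\lesssim|Q|^{1/2}|R|^{1/2}\ell_*^\gamma\,\ell(S)^{-n-\gamma}.
\]
The wavelets of one generation have bounded overlap, so
\[
 |\partial^\alpha\mathcal K_S|\lesssim\ell_*^{\gamma-|\alpha|}\ell(S)^{-n-\gamma},\qquad|\alpha|\le m+1.
\]
For $|\alpha|\le m$, this is at most $\ell(S)^{-n-|\alpha|}$. For $|\alpha|=m$, the increment of $\partial^\alpha\mathcal K_S$ over a vector $w$ is at most a constant times
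\[
 \min\{\ell_*^{\gamma-m},|w|\ell_*^{\gamma-m-1}\}\,\ell(S)^{-n-\gamma}\le|w|^{\gamma-m}\ell(S)^{-n-\gamma}.
\]
Now $\mathcal K_S$ is supported in $3S^+\times3S^-$, where $|x-y|\approx\ell(S)$. Cubes $S$ of equal size give disjoint supports. Hence only boundedly many $S$ contribute to each estimate in \eqref{eq:CZ}, and $T\in\CZ_\gamma$.

\subsubsection*{Unboundedness}
Suppose that a bounded operator $\tilde T$ on $\dot A^s_{p,q}(\rho)$ agrees with $T\otimes\Id$ on $\mathscr S_\infty\otimes\fX$. We claim that $\tilde T(\chi_R\fx)=(T\chi_R)\fx$.

The finite partial sums of $\chi_R=\sum_P\pair{\chi_R}{\varphi_P}\psi_P$ belong to $\mathscr S_\infty$ and converge in $L^2$. Their coefficients satisfy \eqref{eq:AD} with exponents as large as we wish, if the order of $\chi$ is high enough \cite[Lemma 3.7]{BHYY3}. The ratio $\rho_P(\fx)/\rho_R(\fx)$ is bounded by a fixed power of the three brackets in \eqref{eq:AD}, by \cite[Lemma 6.7]{HLYY}. So, by \eqref{eq:phi}, the partial sums multiplied by $\fx$ also converge in $\dot A^s_{p,q}(\rho)$. Both kinds of convergence imply convergence in $\mathscr S'_\infty(\R^n;\fX)$, and the claim follows.

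Consequently, $\tilde T\sum_Rt^{(k)}_R\chi_R=\sum_Q(Bt^{(k)})_Q\chi_Q$ for all large $k$. By \eqref{eq:wavelet}, we get $\|Bt^{(k)}\|\lesssim\|t^{(k)}\|$ uniformly in $k$. This contradicts Proposition \ref{prop:nec}.
\end{proof}

\end{document}
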